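# Relaxation oscillations and horseshoes at Bogdanov–Takens folds, without blow-up

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiba stated three theorems on fast–slow systems with Bogdanov–Takens folds: an $\varepsilon^{4/5}$ law for the jump, the existence of a stable relaxation oscillation, and the existence of a horseshoe under weak damping. We prove the first two at full strength from one energy estimate, which also yields the Painlevé limit. We show that the third is false under its printed hypotheses, which lack uniformity in the damping. We prove its full conclusion under one added hypothesis, which Chiba's own example satisfies.

## 1. Results

Consider the $C^\infty$ system
$$\dot u=f(u,z,\varepsilon,\delta),\qquad \dot z=\varepsilon g(u,z,\varepsilon,\delta),\qquad u\in\mathbb R^2,\ z\in\mathbb R. \tag{1}$$
Setting $\varepsilon=0$ gives the *fast system*. The following are hypotheses (A1)–(A3), (B1)–(B4) and (C1)–(C6) of [1]. In (A) and (B), $\delta$ is fixed.

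**(A)** The fast system has a smooth curve of equilibria $S_a\cup\{L\}\cup S_r$, consisting of stable foci, a quadratic fold, and saddles. The fold is a Bogdanov–Takens point: $D_uf(L)$ is nilpotent and nonzero, and $\operatorname{tr}D_uf$ has a simple zero at $L$ along the curve. On $S_a\cup\{L\}$ we have $g\ne0$, and the slow flow points towards $L$.

The fast system then has a cusp at $L$, and exactly one orbit $\alpha$ leaves it.

**(B)** There are two such curves, labelled $\pm$, and $\alpha^\pm$ converges to a point of $S_a^\mp$.

Let $\Gamma$ be the cycle formed by $\alpha^\pm$ and the arcs of $S_a^\pm$ between them. Let $\Pi$ be the return map for one trip round $\Gamma$.

**(C)** Hypothesis (B) holds for all small $\delta>0$, and the curves depend smoothly on $\delta\ge0$. At $\delta=0$ the folds are still cusps and the condition on $g$ holds. The eigenvalues on $S_a^\pm$ are $-\delta\mu\pm i\omega$, with $\mu>0$ and $\omega\neq0$ also at $\delta=0$. On neighbourhoods of $S_a^\pm$ independent of $\delta$, the eigenvalues of $D_uf$ have negative real parts of size $O(\delta)$.

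### Previous work

Theorems 1–3 of Chiba [1] assert the $\varepsilon^{4/5}$ law under (A), a stable periodic orbit under (B), and a hyperbolic horseshoe for $\delta_1(\varepsilon)<\delta<\delta_2(\varepsilon)$ under (C). The argument uses three blow-up charts, centre manifolds, WKB expansions, smooth linearization, and a regularization of the poles of Painlevé I. I know of no other proof. The formal appearance of Painlevé I at such jumps goes back to Haberman [5].

### What is proved here

We use the classical *tritronquée* solution $Y_*$ of $Y''=Y^2-Z$ [2, 3, 4]. It is real and regular on $(\Omega,\infty)$, where $\Omega\approx-3.41$. It has a pole $Y_*\sim6(Z-\Omega)^{-2}$ at $\Omega$. As $Z\to\infty$, $Y_*=-\sqrt Z+O(Z^{-2})$ and $Y_*'\sim-1/(2\sqrt Z)$.

**Theorem 1.** Assume (A). Let $K$ be a compact set of points whose fast orbits converge to points of $S_a$. Solutions starting in $K$ follow any given compact arc of $\alpha$ at distance $O(\varepsilon^{4/5})$. In the coordinates (3) below, $\varepsilon^{-2/5}y\to Y_*$ as a function of $Z=\varepsilon^{-4/5}z$, and the jump occurs at $z=(\Omega+o(1))\varepsilon^{4/5}$.

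**Theorem 2.** Assume (B). For all small $\varepsilon>0$ there is a hyperbolically stable periodic orbit near $\Gamma$.

These are Chiba's first two theorems, and only the proofs are new. His third theorem cannot be proved as printed.

**Proposition 3.** There are a system satisfying (C) and a number $\nu>0$ with the following property. For all small $\varepsilon,\delta>0$, at most one orbit goes round $\Gamma(\delta)$ for all time within distance $\nu$ of it.

The difficulty is that (C) provides $\alpha^\pm$ for each $\delta>0$ separately, whereas [1, §4.3] uses them uniformly as $\delta\to0$. At $\delta=0$, (C) forces $\operatorname{div}_uf=0$ near $S_a^\pm$. The foci become centres, and the connections disappear. We supply the missing uniformity as follows.

**(D)** At $\varepsilon=\delta=0$, each $\alpha^\pm$ is a homoclinic loop. It bounds a disc with zero angle at the cusp, filled by closed orbits round a point of $S_a^\mp$. Near the closed discs, $\operatorname{div}_uf=0$. For the loops and for these closed orbits $\gamma$,
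$$D(\gamma):=-\iint_{\operatorname{int}\gamma}\partial_\delta\operatorname{div}_uf\,du>0 .$$

For analytic $f$, the vanishing of the divergence already follows from (C).

**Theorem 4.** Assume (C) and (D). For small $\varepsilon$ there are $0<\delta_1(\varepsilon)<\delta_2(\varepsilon)$, tending to $0$, such that the following holds for $\delta_1<\delta<\delta_2$. The map $\Pi$ is well defined on a rectangle. It has a hyperbolic invariant Cantor set there, on which it is conjugate to the full shift on two symbols. The corresponding orbits lie within $o(1)$ of $\Gamma(\delta)$.

No symmetry between the two halves of $\Gamma$ is assumed. I do not claim that (D) is the weakest possible repair. The finer auxiliary expansion in [1, Theorem 3.2] is neither used nor reproved.

**Chiba's example.** Its fast system is $\ddot y+\frac\delta9q_y\dot y+q=0$, where $q=3(y^3-y)+z$. At $\delta=0$ and a fold level, the quartic potential has one inflectional critical point and one minimum. This gives the required disc. Integration by parts gives
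$$9D=\oint q_y\dot y^2dt=\oint q^2dt>0,$$
so (D) holds. The connections were checked numerically in [1]. They exist because $\frac12(\dot y+\delta q/9)^2+\int q\,dy$ has derivative $-\delta q^2/9$.

**Credit.** The proof of Theorem 4 uses averaging up to a separatrix (see Neishtadt [6]) and orbits that follow a saddle branch (as in Terman [7]). Formula (8) is an elementary form of the exchange lemma [10]. The final step is Shilnikov's cross-form argument [11].

Throughout, $c$ and $C$ are positive constants, and $a\asymp b$ means $c\le a/b\le C$.

## 2. Proofs of Theorems 1 and 2

Near $S_a\cup\{L\}$, divide the vector field by $|g|$ and orient $z$ so that $\dot z=-\varepsilon$, with $L$ at $z=0$.

Along a compact arc of $S_a$, choose a quadratic Lyapunov function for the linearization, depending smoothly on $z$. In a thin tube round the arc, the associated norm satisfies
$$\tfrac{d}{dt}\|u-\tilde u\|\le-c\|u-\tilde u\|+C\vartheta \tag{2}$$
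whenever $u$ is a solution and $\tilde u$ is a solution up to an error $\vartheta$. Solutions from $K$ enter such a tube in bounded time. Taking $\tilde u$ on $S_a$ shows that they then approach it to within $O(\varepsilon)$.

Near $L$, choose a linear coordinate $y$ with $dy\circ D_uf(L)\ne0$ and put $v=\dot y$. By nilpotency, $(y,v,z)$ are coordinates. After constant rescalings, (1) becomes
$$\ddot y=F(y,v,z,\varepsilon),\qquad \dot z=-\varepsilon, \tag{3}$$
$$F=y^2-z+\beta yv+O\big(v^2+|y|^3+y^2|v|+|z|(|y|+|v|+|z|)+\varepsilon\big).$$
The branch $S_a$ is $y=e(z)=-\sqrt z+O(z)$, where $e$ is a smooth function of $\sqrt z$. The trace is negative there and has a simple zero at $L$, so $\beta>0$.

### Step 1: the energy estimate

Work on $Z_0\varepsilon^{4/5}\le z\le z_1$, with $z_1$ small and $Z_0$ large. Put
$$p=e+\varepsilon e_1,\qquad e_1=(F_ve'-F_\varepsilon)/F_y,$$
with the derivatives of $F$ evaluated at $(e,0,z,0)$. Then $\sqrt z\,e_1$ is a smooth function of $\sqrt z$. The choice of $e_1$ cancels the terms of first order in $\varepsilon$, so
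$$p'\asymp-z^{-1/2},\qquad p''=O(z^{-3/2}),\qquad \ddot p-F(p,\dot p,z,\varepsilon)=O(\varepsilon^2z^{-3/2}).$$
Let $w=y-p$, and define
$$E=\tfrac12\dot w^2+U(w,z),\qquad U=-\int_0^w\big[F(p+s,\dot p,z,\varepsilon)-F(p,\dot p,z,\varepsilon)\big]ds .$$
In the region $|w|\le\sqrt z/2$, $|\dot w|\le z^{3/4}$ we have
$$F_v=\beta y+O(z^{3/4})<0,\qquad U_{ww}\asymp\sqrt z,\qquad U_{wwz}=-F_{yy}p'+O(1+\varepsilon z^{-3/2})>0 .$$
Since $U=U_w=0$ at $w=0$, it follows that $U\asymp\sqrt z\,w^2$ and $U_z\ge0$. Now
$$\dot E=\dot w\big[F(y,\dot p+\dot w,z,\varepsilon)-F(y,\dot p,z,\varepsilon)\big]-\varepsilon U_z+O(\varepsilon^2z^{-3/2})\dot w .$$
The first two terms are nonpositive, so $\dot E\le C\varepsilon^2z^{-3/2}\sqrt E$.

Applying (2) to $p$ on $[z_1,2z_1]$ gives $\sqrt E=O(\varepsilon^2)$ at $z_1$. Integration then gives $\sqrt E\le C\varepsilon z^{-1/2}$, that is,
$$|w|\le C\varepsilon z^{-3/4},\qquad|\dot w|\le C\varepsilon z^{-1/2}. \tag{4}$$
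For large $Z_0$ these bounds keep the solution strictly inside the region. Hence (4) holds down to $z=Z_0\varepsilon^{4/5}$.

### Step 2: the limit

Put $y=\varepsilon^{2/5}Y$ and $z=\varepsilon^{4/5}Z$. On bounded sets, (3) becomes $Y''=Y^2-Z+O(\varepsilon^{1/5})$. By (4), any sequence of our solutions with $\varepsilon\to0$ has a subsequence converging locally on $[Z_0,\infty)$ to a solution $Y$ of $Y''=Y^2-Z$. Moreover $W=Y-Y_*$ satisfies $W=O(Z^{-3/4})$ and $W'=O(Z^{-1/2})$.

Since $W''=2Y_*W+W^2$, the quantity
$$\tfrac12W'^2-Y_*W^2-\tfrac13W^3$$
has derivative $-Y_*'W^2$. For large $Z$ it is nonnegative and nondecreasing, and it tends to $0$. So it vanishes, and $W=0$.

By continuous dependence, $Y\to Y_*$ in $C^1$ on compact subsets of $(\Omega,\infty)$, uniformly over $K$.

### Step 3: the exit

Stop at a value of $Z$ near $\Omega$ where $Y_*=M$ is large. There $y=y_0\sim M\varepsilon^{2/5}$, $v>0$, and $v^2/y^3$ is close to $2/3$. Fix a small $\rho$ and consider the region
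$$y_0\le y\le\rho,\qquad y^3/4\le v^2\le y^3,\qquad |z|\le(|\Omega|+1)\varepsilon^{4/5}.$$
Here $F/y^2$ is close to $1$. The equation $d(v^2)/dy=2F$ therefore preserves the bounds on $v^2$. The total change in $z$ is at most
$$\varepsilon\int_{y_0}^\rho dy/v\le CM^{-1/2}\varepsilon^{4/5}.$$
So the solution reaches $\Sigma=\{y=\rho\}$. Since $M$ is arbitrarily large, it does so at $z=(\Omega+o(1))\varepsilon^{4/5}$.

A limit of these arcs is a fast orbit leaving $L$, so it is $\alpha$. Thus $\alpha$ is a graph $v_\alpha(y)$ obeying the same bounds. In the region $F_v=O(y)$, whence
$$\Big|\frac d{dy}(v^2-v_\alpha^2)\Big|\le Cy^{-1/2}|v^2-v_\alpha^2|+C\varepsilon^{4/5}.$$
The initial difference is $O(\varepsilon^{6/5})$, and $y^{-1/2}$ is integrable. Gronwall's inequality gives $v-v_\alpha=O(\varepsilon^{4/5})$ on $\Sigma$. Any compact arc of $\alpha$ lies within bounded time of $\Sigma$. This proves Theorem 1. ∎

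### Proof of Theorem 2

Let $B\subset\Sigma^+$ be a small closed disc centred on $\alpha^+$. It lies in the basin of $S_a^-$. Applying Theorem 1 twice shows that $\Pi(B)\subset B$.

Fix an arc of each $S_a^\pm$ within $\Gamma$. By (2), passage along it has derivative $O(e^{-c/\varepsilon})$. The passage from $z=z_1$ to $\Sigma$ takes time at most $2z_1/\varepsilon$, so its derivative is $O(e^{Cz_1/\varepsilon})$ by Gronwall's inequality. Here $c$ and $C$ do not depend on $z_1$. Every other piece either takes bounded time or is covered by (2), and so has bounded derivative.

Choose $z_1<c/(2C)$. Then $\|D\Pi\|\to0$ on $B$, and the fixed point of this contraction gives the orbit. ∎

All the constants in this section are locally uniform in additional parameters.

## 3. Proof of Proposition 3

On a large bounded domain, start with
$$\dot y=w-\delta q,\qquad\dot w=-q-\delta\chi w,\qquad\dot z=\varepsilon g,$$
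where $q=y^3-y+z$, $g=y$ and $\chi=0$. Let $z_*$ be the level of the lower fold $L^+$, and let $(y_*,0,z_*)$ be the other equilibrium at that level.

Modify $q(y,z)$, $g$ and $\chi$ locally, keeping $q_y>0$, $g>0$ and $\chi\ge0$, so that $q=y-y_*$ and $g=\chi=1$ near this point. In polar coordinates the system there is
$$\dot\theta=1,\qquad\dot r=-\delta r,\qquad\dot z=\varepsilon .$$

The equilibria form the curve $q=w=0$. On it the trace is $-\delta(q_y+\chi)$ and the determinant is $q_y(1+\delta^2\chi)$. Off the curve the trace is still $\delta$ times a fixed function. This gives the local conditions in (C).

Along fast orbits, $w^2/2+\int q\,dy$ has derivative $-\delta(q^2+\chi w^2)$. Hence each $\alpha^\pm$ converges to the only other equilibrium at its level, and (C) holds.

Now fix a small $r_0$, and multiply $\dot r$ and $\dot z$ by
$$m=1-b_1(r)b_2(z)\big(1+\varepsilon-\psi(\delta)\big).$$
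The cutoffs take values in $[0,1]$. The first is supported in $(r_0/2,2r_0)$, with $b_1(r_0)=1$. The second is supported in $|z-z_*|<2r_0$ and equals $1$ for $|z-z_*|\le r_0$. The smooth function $\psi$, with $0<\psi<1$ for $\delta>0$, is chosen below.

No equilibria are created, nothing changes near $S_a^\pm$, and $m>0$ when $\varepsilon=0<\delta$. So (C) still holds. Take $\nu\ll r_0$.

*Case $\varepsilon\ge\psi(\delta)$.* Then $m$ vanishes on a cylinder $r=r_1$, $|z-z_*|\le r_0$, with $r_1\ge r_0$. This invariant cylinder cuts the $\nu$-neighbourhood of $\Gamma$, so no orbit goes round.

*Case $\varepsilon<\psi(\delta)$.* Then $m>0$, and $m$ depends only on $r$ at the relevant levels. The passage from $r=2r_0$ to $r=r_0/2$ therefore differs from the unmodified passage by a rigid rotation.

The proof of Theorem 2 is uniform in the angle of such an inserted rotation. It gives a threshold $\varepsilon_0(\delta)$, independent of $\psi$ and locally bounded below, under which $\Pi$ contracts $B$. Decrease $\varepsilon_0$ so that, by Theorem 1, every orbit following $S_a^+$ within distance $\nu$ crosses $B$.

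Finally choose $\psi\le\varepsilon_0$, for example as a sum of bump functions with rapidly decreasing coefficients. Only the fixed point of $\Pi$ then goes round for all time. ∎

## 4. Proof of Theorem 4

Put $\delta=\kappa\varepsilon$. We fix a large $\kappa$ and then let $\varepsilon\to0$. The vector field is $X_0+\varepsilon X_1+O(\varepsilon^2)$, where
$$X_1=(\kappa\,\partial_\delta f+\partial_\varepsilon f,\ g).$$

The mechanism is as follows. An orbit leaves the saddle branch near one fold and makes about $\Phi/\varepsilon$ turns before it meets the saddle branch near the other fold. We show that $\Phi$ varies with the starting level. Wherever the number of turns jumps, some orbits follow the second saddle branch for a long time, and this stretches them exponentially.

### 4.1 The averaged system

By (C) and (D), $X_0$ has a Hamiltonian $H$ near the discs and along the arcs of centres. At a fold, $H$ has a cubic ($A_2$) singularity, unfolded transversally by $z$. The normal form for such families [9] gives smooth coordinates, preserving the planes $z=\text{const}$, in which
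$$H=v^2/2-y^3/3+zy$$
up to sign and a function of $z$. We may take $X_0$ to be a positive multiple of $(v,\,y^2-z,\,0)$. Here $g<0$.

For small $z>0$, the saddle $(\sqrt z,0)$ has two homoclinic loops. The *small loop* surrounds $(-\sqrt z,0)$, and the *big loop* is close to $\alpha$. The *depth*
$$k=\tfrac23z^{3/2}-H$$
vanishes on both loops and is positive inside both.

Consider the half of $\Gamma$ from a fold $L'$ to the other fold $L$. Call the closed orbits of $X_0$ round its arc of centres *ovals*. They form a surface whose boundary includes the big loops of $L'$ and the small loops of $L$.

Choose a section meeting each oval once, and let $P$ be the map given by one turn. On compact sets of ovals,
$$P=\mathrm{id}+\varepsilon V+O(\varepsilon^2)\ \text{ in }C^1,\qquad V\varphi=\oint X_1\varphi\,dt, \tag{5}$$
for every first integral $\varphi$ of $X_0$. By convergence of Euler's method, $P^n$ is $C^1$-close to the time-$n\varepsilon$ map of $V$ on such sets, for bounded $n\varepsilon$.

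Put $G=Vz=\oint g\,dt$. Green's formula gives
$$Vk=\kappa D+\oint\phi\,dt,\qquad \phi=(\partial_\varepsilon f,g)\cdot\nabla k .$$

A small loop encloses area $O(z^{5/4})$. Scaling $y$ by $z^{1/2}$ and $v$ by $z^{3/4}$, we obtain on it
$$Vk=O(\kappa z^{5/4})+\oint g\,(\sqrt z-y)\,dt\asymp-z^{1/4}\qquad\text{if }\kappa z\text{ is small}. \tag{6}$$

Inside a big loop and near $L'$, put $x=y-\sqrt z>0$. Then $v^2/2+k=x^3/3+\sqrt z\,x^2$. Hence
$$dt\asymp \frac{x\,dv}{v^2+k},\qquad x\le C(v^2+k)^{1/3}.$$
Also $\phi=O(x+|v|)$, because $\nabla k=0$ at the saddle. Thus $\oint\phi\,dt=O(1)$. By (D), for large $\kappa$ and uniformly for small $z,k>0$,
$$Vk\asymp\kappa,\qquad G=O(k^{-1/6}). \tag{7}$$

### 4.2 Near the saddles

Fix $\kappa$ and a compact interval of small positive levels $z$. Constants in this subsection may depend on both.

Near the saddles, rescale time so that $\dot z=-\varepsilon$, and choose Morse coordinates with $k=ab$. By Fenichel's theorem [8], the stable and unstable manifolds of a compact arc of saddles persist as locally invariant surfaces, with any prescribed finite smoothness jointly in the coordinates and $\varepsilon$. Straightening them gives
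$$\dot a=-\lambda_1a,\qquad\dot b=\lambda_2b,\qquad\lambda_i\ge c,\qquad\lambda_2-\lambda_1=O(\varepsilon)\text{ in }C^1$$
in a small box $|a|,|b|\le r$. We keep the notation $k=ab$. The small loop bounds the quadrant $a,b>0$, and the big loop bounds $a,b<0$.

Suppose an orbit enters the box at $(k,z)$ and leaves at $(\bar k,\bar z)$ after time $T$. Then
$$T\asymp\log(r^2/|k|),\qquad \bar k=ke^{O(\varepsilon T)},\qquad \bar z=z-\varepsilon T.$$
Tangent vectors transform by
$$\begin{aligned}d\bar k/\bar k&=dk/k+O(\varepsilon)\big(|dk/k|+T|dz|\big),\\ d\bar z&=dz+(\varepsilon/\lambda_2)\big[(1+O(r))\,dk/k+O(T|dz|)\big].\end{aligned} \tag{8}$$

To prove this, put $\xi=(da/a,db/b)$. Then $\dot\xi=O(|a|+|b|)\xi+O(|dz|)$, and $\int(|a|+|b|)dt=O(r)$. Therefore
$$\xi=(0,dk/k)+O(r|dk/k|+T|dz|).$$
The equation for $\xi_1+\xi_2$ carries an extra factor $\varepsilon$. The exit time varies by $-\xi_2/\lambda_2$. These facts give (8).

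Let $Q$ be one turn in the direction of increasing depth. Near a big loop, $Q=P$ on the exit face $b=-r$. Near a small loop, $Q=P^{-1}$ on the entry face $a=r$.

The part of the turn outside the box takes bounded time, so it equals $\mathrm{id}+\varepsilon V_1+O(\varepsilon^2)$ in $C^1$. The box changes $k$ by only $O(\varepsilon k\log(1/k))$. Hence $V_1k=|Vk|>0$ at the loop, by (6) and (7). Composing with (8) gives, for $-\varepsilon^2\le k\le k_*$ with $k_*$ small,
$$\begin{gathered}\bar k-k\asymp\varepsilon,\qquad|\bar z-z|\le C\varepsilon\ell,\\ |d\bar k-dk|\le C\varepsilon(\ell|dk|+|dz|),\qquad|d\bar z-dz|\le C\varepsilon(|dk|/\bar k+\ell|dz|).\end{gathered} \tag{9}$$
Here bars denote images under $Q$, and $\ell=\log(1/\bar k)$.

**Lemma 5.** Take $k_*$ small and then $\varepsilon$ small. Iterate $Q$ from a point with $|k|\le\varepsilon^2$ up to depth $k_*$.

(a) There are $O(k_*/\varepsilon)$ iterates. They move $z$ by $O(k_*\log(1/k_*))$, and their composition has derivative at most $\varepsilon^{-C}$.

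(b) A vector with $|dk|\le\varepsilon|dz|$ is carried into the cone $\mathcal C=\{|dk|\le\sqrt k\,|dz|\}$. Its $z$-component changes by a factor between $1/2$ and $2$.

(c) The $V$-trajectory through an oval of small depth meets the loops at some level $\zeta$, at time distance $\sigma$. The pair $(\zeta,\sigma)$ is a $C^1$ chart. On $\mathcal C$ we have $|d\zeta|\asymp|dz|$ and $|d\sigma|\le C\sqrt k\,|d\zeta|$.

*Proof.* (a) The $j$-th depth is $k_j\asymp j\varepsilon$, and the $j$-th derivative has norm at most $1+C/j$. Sum and multiply the bounds in (9).

(b) After one turn the slope is $O(\varepsilon)$, which is less than $\sqrt{k_1}$. After that, (9) maps a slope at most $\sqrt k$ to a slope at most $\sqrt k+C\varepsilon$. This is at most $\sqrt{\bar k}$ when $k_*$ is small. The total change of $\log|dz|$ is $O(\sum\varepsilon k_j^{-1/2})=O(\sqrt{k_*})$.

(c) Letting $\varepsilon\to0$ in (9) gives $|Vk|\asymp1$, $\partial_z(Vk)=O(1)$, and $G,G_z=O(\ell)$. So the equation $dz/dk=G/Vk$ has an integrable right side and an integrable $z$-derivative at $k=0$. Its solutions extend uniquely to $k=0$, with $C^1$ dependence on the data. This gives $\zeta_z=1+O(k\ell)$ and $\sigma_z=O(k)$. From $V\zeta=0$ and $V\sigma=\pm1$ we get $\zeta_k=O(\ell)$ and $\sigma_k=O(1)$. The claims follow. ∎

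### 4.3 The number of turns is not constant

**Lemma 6.** Let $\kappa$ be large. For all sufficiently small $\zeta>0$, the $V$-trajectory from the big loop at level $\zeta$ ends on a small loop. It does so after a finite time $\Phi(\zeta)$, at a level $\eta(\zeta)\in[e^{-C\kappa},e^{-c\kappa}]$. Moreover $\Phi(2\zeta)\ne\Phi(\zeta)$.

*Proof.* Constants here are independent of $\kappa$.

**Leaving the loop.** Put $h=-H$ and $h_1=\zeta^{7/5}$. By (7), the trajectories from levels $\zeta$ and $2\zeta$ reach $h=h_1$ in time $O(\zeta^{7/5})$, while $z$ changes by $O(\zeta^{7/6})$. Both quantities are $o(\zeta)$.

Let $\Psi(z_1)$ be the remaining time from the oval $(h_1,z_1)$, where $0\le z_1\le3\zeta$. It suffices to prove $|\Psi'|\ge c$.

**Crossing the disc.** Suppose $|z|\le ch^{2/3}$. Near $L'$, parametrize the oval by $v$. Then
$$y\asymp(v^2+h)^{1/3},\qquad y^2-z\asymp y^2,\qquad \partial_zy=y/(y^2-z)=O(1/y),$$
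and $dt$ is a smooth multiple of $dv/(y^2-z)$. For smooth $\varphi$, integrating $y^{-2}$ and $y^{-4}$ in $v$ gives
$$\oint\varphi\,dt=O(h^{-1/6}),\qquad \partial_z\oint\varphi\,dt=O(h^{-5/6}).$$
If $\varphi(L')=0$, then $\varphi=O(y)$, and these bounds improve to $O(1)$ and $O(h^{-1/2})$.

The improved bounds apply to $\kappa^{-1}X_1h$. Together with (D), they give
$$Vh=\kappa D+O(1)\asymp\kappa,\qquad \frac G{Vh}=O\Big(\frac{h^{-1/6}}\kappa\Big),\qquad\partial_z\frac G{Vh},\ \partial_z\frac1{Vh}=O\Big(\frac{h^{-5/6}}\kappa\Big).$$
Use $h$ as the independent variable. The second estimate preserves $|z|\le ch^{2/3}$, and all the bounds are integrable.

So the trajectory reaches any fixed level $h_0$ close to that of the centre. Its $z$-coordinate there has derivative $1+O(1/\kappa)$ with respect to $z_1$. The elapsed time has derivative $O(1/\kappa)$.

**Following the centres.** From now on use the coordinate $z$ of the fold $L$. It decreases from its current value $z_0$, and $|dz_0/dz_1|\asymp1$.

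Label ovals by $z$ and the weighted area $I=\iint|g|\,du$. The initial value $I_0$ is as small as we wish, by the choice of $h_0$. With $H$ increasing outwards, we have
$$I_H=-G,\qquad I_z=-\iint g_z+\oint gH_z\,dt,\qquad VH=\iint(\operatorname{div}X_1-g_z)+\oint gH_z\,dt .$$
Hence, along trajectories,
$$\frac{dI}{dz}=-\iint\operatorname{div}X_1\,du=:M(I,z)\,I .$$
Here $M$ is a weighted mean of $-\operatorname{div}X_1/|g|$. So $|M|\le C\kappa$ everywhere. Since $\mu>0$, also $M\ge c\kappa$ along any fixed compact arc of centres, for small $I$ and large $\kappa$. Take this arc to end close enough to $L$ that the remaining piece cannot undo the decay. Then
$$I_0e^{-C\kappa}\le I\le I_0e^{-c\kappa(z_0-z)}. \tag{10}$$
The small loop has weighted area $I_*(z)\asymp z^{5/4}$. So the trajectory ends on a small loop, at a level in the stated range.

Let $j=\partial\log I/\partial z_1$ at fixed $z$. Initially $j=O(\kappa)$, and $dj/dz=IM_I\,j$. The factor $IM_I$ is the difference between a boundary mean and an interior mean of $-\operatorname{div}X_1/|g|$. It is therefore at most $C\kappa$ times the diameter of the oval. By scaling, that diameter is $O(I^{1/2}z^{-1/8})=O(I^{2/5})$. By (10), $\int|IM_I|\,dz$ is bounded, so $j=O(\kappa)$ throughout.

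The remaining time is $\int_\eta^{z_0}dz/|G|$. When we differentiate in $z_1$, the upper limit contributes a term bounded away from zero, independently of $I_0$ and $\kappa$. It remains to show that the other terms are small. The integrand contributes at most
$$C\kappa\int\big|I\,\partial_I|G|^{-1}\big|\,dz. \tag{11}$$

Away from $L$, the integrand of (11) is $O(I)$. Near $L$, scale $y$ by $z^{1/2}$ and $v$ by $z^{3/4}$, and put $s=I/I_*(z)$. The ovals become those of one fixed cubic, and $z^{1/4}|G|$ is their period with a uniformly smooth positive weight.

This period is smooth at the centre. At small scaled depth $\hat k$, it is $\asymp\log(1/\hat k)$ with derivative $O(1/\hat k)$, as one sees in Morse coordinates at the saddle. Also $|ds/d\hat k|\asymp\log(1/\hat k)$. Therefore
$$\big|I\,\partial_I|G|^{-1}\big|\le Cz^{1/4}s\,n(s),\qquad n(s)=\frac1{(1-s)\log^2\frac2{1-s}},\qquad\int_0^1n<\infty .$$

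Where $s\le1/2$, this bound is $O(I^{1/5})$. By (10), that range and the part away from $L$ contribute $O(I_0^{1/5})$ to (11).

Where $s\ge1/2$, we have $z\le e^{-c\kappa}$ and $ds/dz=s(M-I_*'/I_*)\asymp-1/z$. That range contributes $O(\kappa e^{-c\kappa})$.

To treat the lower limit, stop at $s=s_1<1$. The endpoint moves at rate $O(zj)=O(\kappa e^{-c\kappa})$. All bounds are uniform in $s_1$, so they pass to difference quotients as $s_1\to1$.

Choosing $I_0$ small and then $\kappa$ large gives $|\Psi'|\ge c$. ∎

### 4.4 The horseshoe

By Lemma 5(c), $\Phi$ and $\eta$ are $C^1$. By Lemma 6, we can choose at each fold a compact interval of positive levels on which $\Phi'\ne0$, lying below all arrival levels $\eta$. Call these intervals $J'$ at $L'$ and $J$ at $L$. On the exit faces $b=-r$, put
$$R'=\{|k|\le\varepsilon^2,\ z\in J'\},\qquad R=\{|k|\le\varepsilon^2,\ z\in J\}.$$

**Transversality.** Take a vector on $R'$ with $dz=1$ and $|dk|\le\varepsilon$. By Lemma 5, at depth $k_*$ it satisfies $|d\zeta|\asymp1$ and $|d\sigma|\le C\sqrt{k_*}$.

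Extend the charts of Lemma 5(c) along the flow of $V$, which preserves $d\zeta$ and $d\sigma$. The chart at the small loops is
$$\tilde\zeta=\eta(\zeta),\qquad\tilde\sigma=\Phi(\zeta)-\sigma .$$
By (5), our vector reaches depth $k_*$ inside the small loop with $|d\tilde\sigma|\ge c$ and $|d\tilde\zeta|\le C$. These constants are independent of $k_*$. For small $k_*$, Lemma 5(c) shows that the vector lies outside $\mathcal C$.

Now apply Lemma 5(a,b) to $P^{-1}$. If the orbit goes on to enter the box with $|k|\le\varepsilon^2$, then at that entry
$$|dk|>\varepsilon|dz|,\qquad|dk|\ge\varepsilon^{C}. \tag{12}$$

**Branches.** Let $N$ count the turns from $R'$ until the first entry into the box at $L$ with $k\le\varepsilon^2$. By (5) and (9), letting $\varepsilon\to0$ and then $k_*\to0$, we have $\varepsilon N\to\Phi(z)$ uniformly on $R'$.

Choose an integer $n$ with $\varepsilon n$ in the middle third of $\Phi(J')$. Each segment $\{k=\text{const}\}$ of $R'$ has $N>n$ at one end and $N<n$ at the other. Move along it from the first end, and let $k_n$ be the depth after $n$ turns. Initially $k_n>\varepsilon^2$.

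As long as $k_n\ge-\varepsilon^2$, the preceding depths at $L$ are at least $c\varepsilon$, by (9). So $k_n$ remains defined and smooth, and $N\ge n$. Hence $k_n$ must reach $-\varepsilon^2$. By (12), its first crossing of $[-\varepsilon^2,\varepsilon^2]$ is strictly monotone and depends smoothly on the segment.

When $k_n<0$, the orbit leaves the box through $b=-r$. For $k_n=-\varepsilon^2$ it leaves at level $\eta+o(1)$, above $J$. As $k_n\uparrow0$, it stays in the box until $z$ has passed below $J$. So the exit level $\bar z$ covers $J$.

When $\bar z\in J$, we have $T\asymp1/\varepsilon$, so $k_n$ and $\bar k$ are exponentially small. By (12), the term $dk/k$ dominates in (8). Thus every initial vector with $|dk|\le\varepsilon|dz|$ has an image on $R$ satisfying
$$|d\bar z|\ge e^{c/\varepsilon}|dz|,\qquad|d\bar k|\le e^{-c/\varepsilon}|d\bar z|. \tag{13}$$
In particular, a subinterval of each segment is mapped diffeomorphically onto $J$ by $\bar z$. These subintervals form a curvilinear rectangle, which we call a *branch*. Different values of $n$ give disjoint branches.

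**Cross form.** Put $x=k/\varepsilon^2$. On a branch, the map from $R'$ to $R$ can be written as
$$z=\mathcal Z(x,\bar z),\qquad\bar x=\mathcal X(x,\bar z),\qquad(x,\bar z)\in[-1,1]\times J .$$
By (13), $\mathcal Z_{\bar z}$ and $\mathcal X_{\bar z}$ are exponentially small. A nonzero vector with $d\bar z=0$ cannot satisfy $|dk|\le\varepsilon|dz|$, so $|\mathcal Z_x|\le\varepsilon$.

The divergence of (1) is $O(\varepsilon)$ along these orbits, and the flight time is $O(1/\varepsilon)$. By Liouville's formula, the Jacobian determinant $\Delta$ of the map is bounded. So $\mathcal X_x=\Delta\,\mathcal Z_{\bar z}$ is small too. All four partial derivatives are therefore at most $1/4$ in absolute value.

Choose one branch for the first half of $\Gamma$ and two for the second. Each sequence in $\{0,1\}^{\mathbb Z}$ prescribes a sequence of branches. The orbits with that itinerary are the solutions of
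$$z_i=\mathcal Z_i(x_i,z_{i+1}),\qquad x_{i+1}=\mathcal X_i(x_i,z_{i+1}),\qquad i\in\mathbb Z .$$
The right sides define a contraction with constant $1/2$ in the supremum norm, so there is exactly one solution. Itineraries that agree for $|i|\le m$ give initial points within $O(2^{-m})$ of each other. Distinct itineraries give distinct points. We obtain a Cantor set on which $\Pi$ is conjugate to the full two-shift.

The derivative bounds show that $|dx|\le|dz|$ implies $|d\bar z|\ge3|dz|$ and $|d\bar x|\le|d\bar z|/3$. The symmetric statement holds backwards. By the cone criterion, the set is hyperbolic.

**The domain of $\Pi$.** Transport the chosen first branch along the flow to $\Sigma=\{y=\rho\}$, with $\rho$ small. Every orbit from this rectangle completes the first half of $\Gamma$. It then reaches a small loop of the original fold, at a level $\eta\le e^{-c\kappa}$.

Near that fold $\dot H=O(\kappa\varepsilon)$, so $H=O(\kappa\eta)$ while $z\ge-\eta$. For $z<-\eta$ we have $\dot v\ge c\eta$, so the orbit leaves the neighbourhood of the fold in a time bounded independently of $\varepsilon$. Since $H$ and $z$ remain small, it leaves along the outgoing half of $v^2/2=y^3/3$ and crosses $\Sigma$ transversally. Thus $\Pi$ is defined and smooth on the whole rectangle.

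**Closeness to $\Gamma$.** By Lemma 6 and (10), these orbits lie in any prescribed neighbourhood of the two discs and the two arcs of centres, once $\kappa$ is large and then $\varepsilon$ is small.

The orbit $\alpha^\pm(\delta)$ runs from near the boundary of its disc to near the centre. It therefore passes close to every oval of the disc, and for small $\delta$ it follows that oval for a full turn. So each disc lies within $o(1)$ of $\alpha^\pm(\delta)$, and our orbits are close to $\Gamma(\delta)$.

Finally, let $\kappa=\kappa(\varepsilon)$ tend to infinity so slowly that the construction applies and $\kappa\varepsilon\to0$. For each $\varepsilon$, the branches and their bounds persist for $\delta$ in a small open interval $(\delta_1,\delta_2)$ round $\kappa\varepsilon$. This proves Theorem 4. ∎

## References

1. H. Chiba, *Periodic orbits and chaos in fast-slow systems with Bogdanov–Takens type fold points*, J. Differential Equations 250 (2011), 112–160; arXiv:0812.1446. Statements and numbering refer to the version revised in March 2010.
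2. P. Boutroux, *Recherches sur les transcendantes de M. Painlevé et l'étude asymptotique des équations différentielles du second ordre*, Ann. Sci. École Norm. Sup. 30 (1913).
3. N. Joshi and A. V. Kitaev, *On Boutroux's tritronquée solutions of the first Painlevé equation*, Stud. Appl. Math. 107 (2001), 253–291.
4. A. Adali and S. Tanveer, *Rigorous analytical approximation of tritronquée solution to Painlevé-I and the first singularity*, arXiv:1412.3782.
5. R. Haberman, *Slowly varying jump and transition phenomena associated with algebraic bifurcation problems*, SIAM J. Appl. Math. 37 (1979).
6. A. Neishtadt, *Averaging method for systems with separatrix crossing*, Nonlinearity 30 (2017); arXiv:1705.04347.
7. D. Terman, *Chaotic spikes arising from a model of bursting in excitable membranes*, SIAM J. Appl. Math. 51 (1991).
8. N. Fenichel, *Geometric singular perturbation theory for ordinary differential equations*, J. Differential Equations 31 (1979), 53–98.
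9. V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko, *Singularities of Differentiable Maps*, Vol. I, Birkhäuser, 1985.
10. C. K. R. T. Jones and N. Kopell, *Tracking invariant manifolds with differential forms in singularly perturbed systems*, J. Differential Equations 108 (1994).
11. L. P. Shilnikov, *On a Poincaré–Birkhoff problem*, Math. USSR-Sbornik 3 (1967).
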